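\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Reporting Safe Flow Paths in Constant Time per Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a flow graph is \emph{safe} if it is a subpath of some path in every decomposition of the flow. Khan and Tomescu [ESA22] showed that each maximal safe path of a DAG can be stored in $O(1)$ words. They reported all $out_O$ such paths in $O(m+out_O\log n)$ time, for $n$ vertices and $m$ edges, and asked whether the logarithmic factor can be removed.

We remove it for polynomially bounded integer flows. Our algorithm is deterministic and takes optimal $O(m+out_O)$ time and $O(m)$ space, with constant delay after $O(m)$ preprocessing. For arbitrary word-size integer flows we obtain $O(m+out_O+n^{1+\varepsilon})$ time for every fixed $\varepsilon>0$, and also $O(m+out_O\log\log n)$ time. These bounds extend to graphs with cycles.

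We also show what stands in the way of a linear bound for all flows. An algorithm that only compares sums of flow values needs $\Omega(m\log n)$ comparisons even when $out_O=O(m)$, while $O(m\log n+out_O)$ comparisons always suffice. On the word RAM, expected time $O(m+out_O)$ is possible for all word-size flows if and only if integers can be sorted in expected linear time.
\end{abstract}

\section{Introduction}

A flow on a directed acyclic graph (DAG) is a sum of weighted source-to-sink paths, usually in many different ways. If the flow is a plan for moving packets or goods, any of these decompositions may be used. If it is a measurement, the choice matters. In RNA assembly, for example, the flow is obtained by superimposing unknown transcripts, and only one decomposition describes the sample. The flow does not tell us which one, so it is natural to report the parts on which all decompositions agree. This is the \emph{safety} framework of Tomescu and Medvedev~\cite{TM}.

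\subsection{Problem Definition and Related Work}

A path is \emph{safe} if every flow decomposition has a path containing it. We want to report all maximal safe paths, and write $out_O$ for their number.

Khan et al.~\cite{KKCWT} characterized safe paths by their \emph{excess flow}, and found them by scanning one decomposition of total length $O(mn)$. Khan and Tomescu~\cite{KT} gave output-sensitive algorithms that are optimal when the paths are written out, either one by one or with overlaps merged. They also showed that a maximal safe path is determined by one \emph{representative edge} and its two ends. This \emph{optimal representation} takes $O(1)$ words per path, and they computed it in $O(m+out_O\log n)$ time by binary search. They left two questions: whether the $\log n$ factor can be dropped, and whether the approach extends to general graphs.

Ahmed et al.~\cite{ARUK} later completed the details of this algorithm and implemented it, with the same time bound. We know of no better output-sensitive bound. For graphs with cycles, Sena et al.~\cite{Flowtigs} characterized the safe walks (\emph{flowtigs}) and identified the maximal ones in $O(mn)$ time.

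The binary searches of~\cite{KT} are weighted ancestor queries~\cite{FM}. Online, such queries are as hard as predecessor search. Offline, Kociumaka et al.~\cite{KKRRW} answer them in linear time when the weights are polynomially bounded. Ganardi and Gawrychowski~\cite{GG} made the overhead of a batch sublinear, so that logarithmically many batches are affordable, and we use this idea. It does not apply directly to the algorithm of~\cite{KT}, where each search depends on the previous one and an edge may need $\Omega(n)$ searches in sequence.

\subsection{Our results}

Our contributions are the following.

\begin{enumerate}
\item \textbf{Optimal algorithm for the optimal representation.} For integer flows bounded by $n^{O(1)}$ we report all maximal safe paths deterministically in $O(m+out_O)$ time and $O(m)$ space. After $O(m)$ preprocessing, the delay between consecutive paths is constant (Theorem~\ref{thm:main}(a)).

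\item \textbf{Flows of any word size.} For all integer flows that fit in a word, we obtain deterministic time $O(m+out_O+n^{1+\varepsilon})$, which is optimal whenever $m+out_O\ge n^{1+\varepsilon}$. We also obtain deterministic time $O(m+out_O\log\log n)$ and expected time $O(m+out_O\sqrt{\log\log n})$ (Theorem~\ref{thm:main}(b),(c)).

\item \textbf{Bounds on comparisons.} With only additions, subtractions and comparisons of flow values, the logarithm cannot be removed: $\Omega(m\log n)$ comparisons are needed although $out_O=O(m)$. However, $O(m\log n+out_O)$ comparisons suffice in a non-uniform decision tree (Theorem~\ref{thm:comp}).

\item \textbf{Equivalence with integer sorting.} Expected time $O(m+out_O)$ for all word-size flows is equivalent to sorting integers in expected linear time. So is expected time $O(m+out_O+n\log^c n)$, for any constant $c\geq 0$ (Theorem~\ref{thm:sort}). Linear-time sorting for all word sizes is a long-standing open problem (see~\cite{PW}), which we do not solve.

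\item \textbf{Graphs with cycles.} The bounds in items 1 and 2 hold for the maximal safe walks of arbitrary directed flow graphs (Theorem~\ref{thm:cyc}).
\end{enumerate}

\section{Preliminary}

Let $G$ be a connected directed graph with $n\ge2$ vertices and $m$ edges, without loops or parallel edges. It is acyclic until Section~\ref{sec:cyc}. Each edge $e$ has a flow $f(e)>0$. The total flows entering and leaving a vertex $v$ are $f_{in}(v)$ and $f_{out}(v)$. They are equal unless $v$ is a \emph{source} (no incoming edge) or a \emph{sink} (no outgoing edge). A \emph{flow decomposition} is a set of positively weighted source-to-sink paths whose weights add up to $f(e)$ on each edge $e$.

Paths have at least one edge. A safe path is \emph{maximal} if no edge can be added at either end so that it stays safe. Maximal safe paths with a single edge are counted in $out_O$. Discarding them afterwards costs $O(m)$ time.

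\begin{definition}[Excess flow~\cite{KKCWT}]
Let $p=e_1\cdots e_k$, and let $v_i$ be the head of $e_i$. The \emph{excess flow} of $p$ is
\[
f_p=f(e_1)-\sum_{i=1}^{k-1}\bigl(f_{out}(v_i)-f(e_{i+1})\bigr)
=f(e_k)-\sum_{i=1}^{k-1}\bigl(f_{in}(v_i)-f(e_i)\bigr).
\]
The two expressions are the \emph{diverging} and the \emph{converging} criterion.
\end{definition}

\begin{theorem}[Safe paths~\cite{KKCWT}]\label{thm:excess}
A path $p$ is safe if and only if $f_p>0$.
\end{theorem}

Adding an edge $(x,y)$ at the start of a path lowers its excess flow by $f_{in}(y)-f(x,y)\ge0$. Adding it at the end lowers it by $f_{out}(x)-f(x,y)\ge 0$. For each vertex $v$ we fix an incoming edge $e_{max}(\cdot,v)$ and an outgoing edge $e_{max}(v,\cdot)$ of maximum flow, where these exist, breaking ties arbitrarily. These \emph{preferred} edges are the cheapest extensions of a path, so testing them suffices to test maximality.

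Unless stated otherwise, flows are integers that fit in a word. We use a word RAM with $w\ge\log n$ bits per word and the usual operations, including multiplication and division. Words of $O(w)$ bits can be simulated with constant slowdown, so a \emph{key} means any $O(w)$-bit integer. Tuples of keys are compared lexicographically by concatenating them. The \emph{rank} of $x$ in a set is the number of elements smaller than $x$. Logarithms are binary and $\ell=\lceil\log n\rceil$. We use three known results, all deterministic.

\begin{theorem}[Level ancestors~\cite{BF}]
A forest can be preprocessed in linear time so that the $i$-th ancestor of any node is returned in $O(1)$ time.
\end{theorem}

\begin{theorem}[Fusion sets~\cite{PT}]\label{thm:fusion}
A set of $s$ keys can be maintained in $O(s)$ space so that insertion, rank, and selection by rank take $O(1+\log s/\log w)$ time each.
\end{theorem}

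In particular, a fusion set on $w^{O(1)}$ keys is built in linear time and searched in constant time.

\begin{theorem}[Splitting~\cite{HT}]\label{thm:split}
In $O(N)$ time and space, $N$ distinct keys can be partitioned into a sequence of groups of size at most $\sqrt N$, such that each key is smaller than all keys in later groups.
\end{theorem}

\section{Staircases of Safe Paths}\label{sec:stair}

We first refine the representative edges of~\cite{KT}, so that every search we make can be charged to a reported path. This section holds for real flows as well.

As in~\cite{KT}, the preferred edges define two forests. In $\mathcal F_L$, the parent of a non-source $v$ is the tail of $e_{max}(\cdot,v)$. We set $c_L[v]=0$ for sources, and otherwise
\[
c_L[v]=c_L[\mathrm{parent}(v)]+f_{in}(v)-f(e_{max}(\cdot,v)).
\]
The forest $\mathcal F_R$ and its weights $c_R$ are defined symmetrically from the preferred outgoing edges. In both forests the weights do not decrease from a parent to a child.

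Fix an edge $e=(u,v)$. Let $u_i$ be the $i$-th ancestor of $u=u_0$ in $\mathcal F_L$, and let $v_j$ be the $j$-th ancestor of $v=v_0$ in $\mathcal F_R$. The path $p_e(i,j)=\langle u_i,\dots,u_0,v_0,\dots,v_j\rangle$ has excess flow
\begin{equation}\label{eq:ex}
f(e)-a_i-b_j,\qquad\text{where } a_i=c_L[u]-c_L[u_i],\quad b_j=c_R[v]-c_R[v_j].
\end{equation}
We report this path as the triple $(e,i,j)$. Its excess flow and any of its vertices, including both ends, can be read from the triple in $O(1)$ time using level ancestors.

Call $(i,j)$ \emph{feasible} if $u_i$ and $v_j$ exist and $a_i+b_j<f(e)$. Both sequences are non-decreasing, so the feasible pairs form a staircase, which contains $(0,0)$. A feasible pair $(i,j)$ is a \emph{corner} if neither $(i+1,j)$ nor $(i,j+1)$ is feasible. Since preferred edges are the cheapest extensions, $p_e(i,j)$ is a maximal safe path exactly when $(i,j)$ is a corner.

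An edge $(u,v)$ is \emph{in-preferred} if it is $e_{max}(\cdot,v)$, and \emph{out-preferred} if it is $e_{max}(u,\cdot)$. It is \emph{regular} if it is both, and \emph{irregular} otherwise. The regular edges form vertex-disjoint maximal paths, called \emph{chains}. For an irregular edge $e=(u,v)$ we define a limit $J_e$ as follows.
\begin{itemize}
\item If $e$ is not in-preferred, then $J_e=\infty$.
\item Otherwise no regular edge enters $v$, and $J_e$ is the number of edges of the chain starting at $v$ (zero if there is none).
\end{itemize}

\begin{lemma}[Representative edge]\label{lem:rep}
The maximal safe paths that contain an irregular edge are exactly the paths $p_e(i,j)$, where $e$ is irregular and $(i,j)$ is a corner of $e$ with $j\le J_e$. Distinct such triples give distinct paths.
\end{lemma}

\begin{proof}
Let $p$ be a maximal safe path with an irregular edge. Its \emph{representative} $e=(u,v)$ is its first edge that is not in-preferred. If there is no such edge, it is its last edge that is not out-preferred. In both cases the edges before $e$ are in-preferred, so they follow $\mathcal F_L$.

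In the second case the edges after $e$ are regular, so $p=p_e(i,j)$ with $j\le J_e$. In the first case we use the merge-diverge argument of~\cite{KT}. Suppose a later edge $e'=(x,y)$ is not out-preferred, and let $q$ be the subpath from $e$ to $e'$. The diverging criterion at $x$ and the converging criterion at $v$ give
\[
f_q\le f(e)-f(e_{max}(x,\cdot))\le f(e)-f(e'),\qquad
f_q\le f(e')-f(e_{max}(\cdot,v))\le f(e')-f(e).
\]
Hence $f_q\le0$, contradicting the safety of $p$. So again $p=p_e(i,j)$. In both cases $(i,j)$ is a corner because $p$ is maximal.

Conversely, let $e$ be irregular and let $(i,j)$ be a corner with $j\le J_e$. Then $p_e(i,j)$ is a maximal safe path, and the rule above selects $e$ as its representative. Thus the path determines the triple.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2\,out_O$ irregular edges.
\end{lemma}

\begin{proof}
Every edge has a corner. By Lemma~\ref{lem:rep}, the edges that are not in-preferred therefore represent distinct maximal safe paths, and there are at most $out_O$ of them. Reversing the graph gives the same bound for the edges that are not out-preferred.
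\end{proof}

\begin{lemma}\label{lem:chain}
There are at most $n$ maximal safe paths without an irregular edge, and they can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Each such path lies in a chain $g_1\cdots g_r$, and we use the two pointer scan of~\cite{KKCWT}. Let $s(t)$ be the least $s$ such that $g_s\cdots g_t$ is safe. Subpaths of safe paths are safe, so $s(t)$ is non-decreasing. Moving either pointer updates the excess flow in $O(1)$ time, so all values $s(t)$ are found in $O(r)$ time. The only candidate ending with $g_t$ is $g_{s(t)}\cdots g_t$. We test its maximality in $G$ in $O(1)$ time, and if it is maximal we report $(g_t,t-s(t),0)$. The chains have at most $n$ edges in total.
\end{proof}

\section{Optimal computation of the Optimal Representation}\label{sec:alg}

It remains to list the corners described in Lemma~\ref{lem:rep}. We arrange the searches in large batches of independent queries, and answer each batch at constant cost per query whenever the flow values allow it.

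\subsection{Approach}\label{sec:approach}

Fix an irregular edge $e$, and call the first index of a pair its \emph{row}. Define
\[
\lambda_e(j)=\max\{i:(i,j)\text{ is feasible}\},\qquad
\rho_e(i)=\max\{j:(i,j)\text{ is feasible}\},
\]
where the maximum of the empty set is $-1$. In particular $\lambda_e(\infty)=-1$. For $i,j\ge0$ we have $\rho_e(i)\ge j$ if and only if $i\le\lambda_e(j)$. So the rows with $\rho_e(i)=j$ form the interval
\[
\lambda_e(j+1)<i\le\lambda_e(j).
\]
If this interval is non-empty we call it a \emph{block}. Each block contains exactly one corner, namely $(\lambda_e(j),j)$, and every corner arises in this way. The corners with $j\le J_e$ belong to the blocks that make up the interval $[\lambda_e(J_e+1)+1,\ \lambda_e(0)]$.

A \emph{task} is a triple $(e,x,y)$ such that $[x,y]$ is a non-empty union of blocks of $e$. To process it we take the middle row $i=\lfloor(x+y)/2\rfloor$ and compute
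\[
j=\rho_e(i),\qquad h=\lambda_e(j),\qquad g=\lambda_e(j+1).
\]
The block of $i$ is $[g+1,h]$. We report $(e,h,j)$ and create the \emph{children} $(e,x,g)$ and $(e,h+1,y)$, omitting those with no rows. Thus every task makes three searches and reports one new path. Since $g<i\le h$, each child has at most half the rows of its parent. Finding a corner before recursing follows the method of Kirkpatrick and Seidel~\cite{KS} for maxima of point sets.

For example, let $f(e)=10$, $a=(0,2,3,7,12)$ and $b=(0,1,4,8)$. The task with rows $[0,3]$ probes row $1$, finds $j=2$, $h=2$ and $g=0$, and reports the corner $(2,2)$. Its children $[0,0]$ and $[3,3]$ report $(0,3)$ and $(3,1)$.

\subsection{Data structures}

Consider a forest with non-negative integer weights $c$ that do not decrease from a parent to a child. A \emph{weighted ancestor query} $(x,t)$, where $0\le t\le c[x]$, asks for the highest ancestor of $x$ (possibly $x$) of weight at least $t$.

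By~\eqref{eq:ex}, the pair $(i,j)$ is feasible exactly when $c_L[u_i]\ge t$, where $t=c_L[u]+b_j-f(e)+1$. If $v_j$ does not exist or $t>c_L[u]$, then $\lambda_e(j)=-1$. Otherwise $u_{\lambda_e(j)}$ is the answer to the query $(u,\max\{t,0\})$ in $\mathcal F_L$, and the depths give $\lambda_e(j)$. Symmetrically, $\rho_e(i)$ takes one query in $\mathcal F_R$.

The next lemma combines known techniques for weighted ancestors~\cite{FM,Ganardi,GG}. We prove it because we need the queries reduced to ranking in one short list, rather than to sorting.

\begin{lemma}\label{lem:wa}
A forest with $O(n)$ nodes, whose weights are keys, can be preprocessed in $O(n)$ time, producing a sorted list $Z$ of $O(n/\ell)$ distinct keys. A weighted ancestor query then takes $O(1)$ time plus the computation of the rank of at most one key in $Z$. If the weights are at most $n^{O(1)}$, so are all these keys.
\end{lemma}

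\begin{proof}
Let the forest have $N$ nodes. Replace $c[x]$ by $Nc[x]+\mathrm{pre}(x)$, where $\mathrm{pre}(x)\in[0,N-1]$ is the preorder number, and replace each threshold $t$ by $Nt$. The answers are unchanged, and the weights are now distinct and increase downwards. A node is \emph{big} if its subtree has at least $\ell$ nodes. The other nodes form disjoint \emph{small trees}, each with fewer than $\ell$ nodes.

\emph{Queries in small trees.} Each small tree has a fusion set on its weights. Each of its nodes stores a bit mask of the ranks of its ancestors in that tree, including itself. The masks are computed top-down. For a query $(x,t)$ in a small tree, first check whether the root of that tree has a parent of weight at least $t$. If so, move the query to this parent, which is big. Otherwise the answer is in the small tree. Compute the rank $r$ of $t$ there and clear the $r$ lowest bits of the mask of $x$. The lowest remaining bit, found in a table of size $O(n)$, is the rank of the answer.

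\emph{Finding the path.} The big nodes form a forest with $O(n/\ell)$ leaves, since the subtrees of these leaves are disjoint. Decompose it into heavy paths~\cite{ST}, so that every root-to-leaf path meets $O(\ell)$ heavy paths. For each leaf $z$ of this forest, take from each such heavy path the lowest node on the way from the root to $z$, and store the weights of these nodes in a fusion set. This takes $O(n)$ time in total.

Every big node $x$ stores one such leaf $z$ in its subtree. As $t\le c[x]$, the queries $(x,t)$ and $(z,t)$ have the same answer $y$. Let $P$ be the heavy path containing $y$. The node stored for $P$ has weight at least $t$, while those stored for higher paths are proper ancestors of $y$ and have weight less than $t$. So one search in the set of $z$ identifies $P$. Then $y$ is the highest node of $P$ with weight at least $t$.

\emph{Searching the path.} Number the heavy paths. List the keys (path number, weight) of all big nodes, path by path and top-down on each path. This list is already sorted, and $y$ corresponds to its first key that is at least $(P,t)$. Cut the list into chunks of $\ell$ keys, the last possibly shorter, and build a fusion set for each chunk. Let $Z$ consist of the last key of each chunk. The rank of $(P,t)$ in $Z$ identifies the chunk containing $y$, and one more search finds $y$.
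\end{proof}

\subsection{Algorithm}

Algorithm~\ref{alg} has a parameter $B\ge n/\ell$, the batch size. It keeps the pending tasks of all edges on one stack. In each \emph{round} it processes the top $B$ tasks together, or all tasks if there are fewer. This is a parallel depth-first schedule in the sense of~\cite{BGM}, which keeps the batches full and the stack small. A batch of searches is answered by collecting its rank queries from Lemma~\ref{lem:wa} and solving them together.

\begin{algorithm}[ht]
\caption{Computing the optimal representation of safe paths}\label{alg}
\DontPrintSemicolon
Build $\mathcal F_L$ and $\mathcal F_R$, their level ancestors, and the structures of Lemma~\ref{lem:wa}\;
Report the maximal safe paths inside chains (Lemma~\ref{lem:chain})\;
\ForEach{irregular edge $e$, in batches of $B$}{
  $x\gets\lambda_e(J_e+1)+1$,\quad $y\gets\lambda_e(0)$\;
  \lIf{$x\le y$}{push $(e,x,y)$ on the stack $S$}
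}
\While{$S$ is not empty}{
  $Q\gets$ the top $\min\{B,|S|\}$ tasks, removed from $S$\;
  In one batch, compute $j=\rho_e(\lfloor(x+y)/2\rfloor)$ for all $(e,x,y)\in Q$\;
  In two batches, compute $h=\lambda_e(j)$ and $g=\lambda_e(j+1)$ for all tasks in $Q$\;
  \ForEach{$(e,x,y)\in Q$, in its former order from bottom to top}{
    Report $(e,h,j)$\;
    \lIf{$x\le g$}{push $(e,x,g)$}
    \lIf{$h<y$}{push $(e,h+1,y)$}
  }
}
\end{algorithm}

\subsection{Implementation details}

We give three ways to answer a batch of rank queries.

\begin{lemma}\label{lem:rank}
Let $Z$ be a sorted list of $O(n/\ell)$ distinct keys. The ranks in $Z$ of any $q\le B$ keys can be computed as follows.
\begin{enumerate}[(a)]
\item For $B=\lceil n/\ell\rceil$, in $O(B)$ time and space, if all keys are at most $n^{O(1)}$.
\item For $B=\lceil n^\varepsilon\rceil\lceil n/\ell\rceil$ with fixed $0<\varepsilon\le1$, in $O(B)$ time and space.
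\item For $B=\lceil n/\ell\rceil$, in $O(B+q\,\sigma(n))$ time, if $k$ keys can be sorted in $O(k\,\sigma(k))$ time for a non-decreasing function $\sigma\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), sort the queries with their indices appended, and merge them with $Z$. In (a), radix sort in base $\lceil\sqrt n\rceil$ needs $O(1)$ passes, each of $O(q+\sqrt n)=O(B)$ time.

For (b), let $r=\lceil n^\varepsilon\rceil$. Replace each $z\in Z$ by the $r$ copies $(z,1,1),\dots,(z,1,r)$, and the $i$-th query $x$ by $(x,0,i)$. This gives $N=O(B)=O(n^2)$ distinct keys, in whose sorted order the copies of each $z$ are consecutive. Apply Theorem~\ref{thm:split}, then apply it to every group of more than $r$ keys, and so on. After $k$ stages each group has at most $\max\{r,N^{1/2^k}\}$ keys. So after $O(1)$ stages, each taking $O(B)$ time, all groups have at most $r$ keys.

A group is an interval of the sorted order, so it now contains copies of at most two elements of $Z$. The copies of any other element lie entirely before it or entirely after it. Scan the groups in order, counting the elements whose copies lie entirely before the current group. The rank of a query then follows from this count and at most two comparisons.
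\end{proof}

\subsection{Correctness and Analysis}

The initial task of an irregular edge $e$ consists of exactly the blocks whose corners have $j\le J_e$. Each task reports the corner of one of its blocks and passes the other blocks to its children. By Lemmas~\ref{lem:rep} and~\ref{lem:chain}, every maximal safe path is therefore reported exactly once, and nothing else is reported.

Give the initial tasks \emph{level} $0$, and give each child the level of its parent plus one. An initial task has at most $n$ rows, so all levels are at most $\ell$. A round is \emph{full} if it processes $B$ tasks.

\begin{lemma}\label{lem:sched}
At most $\ell+1$ rounds are not full, and the stack never holds more than $m+2B\ell$ tasks.
\end{lemma}

\begin{proof}
The minimum level on the stack never decreases. A round that is not full replaces all tasks by their children, so it raises this minimum or empties the stack. This proves the first claim.

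The levels on the stack are non-decreasing from bottom to top. Indeed, a round removes a top segment and pushes the children in the order of their parents. Suppose a round pushes a task of level $d+1$. It has then removed a task of level $d$, and hence all tasks of higher level. So after this round, all tasks of level $d+1$ on the stack were created in it, and there are at most $2B$ of them. Thus each positive level always has at most $2B$ tasks, and level $0$ has at most $m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a flow graph (DAG) with $n$ vertices and $m$ edges, whose flows are word-size integers. Its $out_O$ maximal safe paths can be reported, each once and in $O(1)$ words, within the following bounds.
\begin{enumerate}[(a)]
\item Time $O(m+out_O)$ and space $O(m)$, if the flows are at most $n^{O(1)}$.
\item Time $O(m+out_O+n^{1+\varepsilon})$ and space $O(m+n^{1+\varepsilon})$, for every fixed $\varepsilon>0$.
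\item Time $O(m+out_O\,\sigma(n))$, if $k$ keys can be sorted in $O(k\,\sigma(k))$ time for a non-decreasing $\sigma\geq1$. If the sorting bound is in expectation, so is this bound.
\end{enumerate}
The algorithms in (a) and (b) are deterministic. They have constant delay after preprocessing time $O(m)$ and $O(m+n^{1+\varepsilon})$, respectively.
\end{theorem}

\begin{proof}
Use the corresponding part of Lemma~\ref{lem:rank}, assuming without loss of generality that $\varepsilon\le1$. A batch of $q\le B$ searches takes $O(B+q\tau)$ time, where $\tau=1$ in (a) and (b), and $\tau=\sigma(n)$ in (c).

The first two lines of the algorithm take $O(m)$ time. By Lemma~\ref{lem:count}, the initial tasks need $O(out_O)$ searches, in $O(1+out_O/B)$ batches. Every task reports a path, so the rounds make at most $3\,out_O$ searches. By Lemma~\ref{lem:sched} there are at most $out_O/B+\ell+1$ rounds. The total time is therefore
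\[
O(m+B\ell+out_O\,\tau),
\]
and the working space in (a) and (b) is $O(m+B\ell)$. Finally, $B\ell=O(n)$ in (a) and (c), and $B\ell=O(n^{1+\varepsilon})$ in (b).

For the delay in (a) and (b), put the paths into a queue as they are found. The preprocessing runs the algorithm through its first $\ell+2$ rounds, in $O(m+B\ell)$ time. We then work in phases $k=0,1,\dots$. Each phase performs one round, which takes $O(B)$ steps, and outputs $B$ paths from the queue at regular intervals. Before phase $k$, at least $k+1$ full rounds have been completed and $kB$ paths have been output, so $B$ paths are available. A round adds at most $B$ paths, so the queue keeps size $O(n+B\ell)$. Once the stack is empty, we output the rest of the queue.
\end{proof}

In (c) we may take $\sigma(n)=O(\log\log n)$ deterministically~\cite{Han}, or $\sigma(n)=O(\sqrt{\log\log n})$ in expectation~\cite{HT}. For $w=\Omega(\log^2n\log\log n)$ we may take $\sigma(n)=O(1)$ in expectation~\cite{BBN}.

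\section{Time bounds in different models}

Theorem~\ref{thm:main} uses word operations, and for large flows it is not always linear. One family of graphs explains both facts.

\subsection{Ranks from safe paths}

Let $A=\{\alpha_1<\dots<\alpha_k\}$ be a non-empty set of positive integers, and put $\alpha_0=0$. Let $X$ be a list of $q\ge1$ positive integers. Write the entries of $X$ as $x_{gh}$, using distinct pairs with $1\le g,h\le\lceil\sqrt q\rceil$, and put $M=\alpha_k+\sum x_{gh}$. The graph $H(A,X)$ has the following edges.
\[
\begin{array}{lll}
\text{edge}&\text{flow}&\text{range}\\ \hline
(z_i,z_{i-1})&M+\alpha_k-\alpha_{i-1}&1\le i\le k+1\\
(s,z_i)&\alpha_i-\alpha_{i-1}&1\le i\le k\\
(z_0,y_g)&\sum_h x_{gh}&\text{each }g\text{ in use}\\
(y_g,t_h)&x_{gh}&\text{each entry of }X\\
(z_0,t_0)&2\alpha_k&
\end{array}
\]
This is a flow DAG with sources $s$ and $z_{k+1}$, and with sinks $t_0$ and the $t_h$. It has $n=\Theta(k+\sqrt q)$ vertices and $m=\Theta(k+q)$ edges.

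\begin{lemma}\label{lem:gadget}
The graph $H(A,X)$ has at most $m$ maximal safe paths. Exactly one of them ends with the edge $(y_g,t_h)$, and it starts at $z_{r+1}$, where $r$ is the rank of $x_{gh}$ in $A$.
\end{lemma}

\begin{proof}
An edge $(s,z_i)$ is not in-preferred, because $M>\alpha_k$. Its staircase has a single row, so by Lemma~\ref{lem:rep} exactly one maximal safe path starts with it. After deleting $s$, every vertex other than a sink has at most one incoming edge. So each remaining edge is the last edge of at most one maximal safe path avoiding $s$. This proves the first claim.

By the converging criterion, a path from $s$ ending with $(y_g,t_h)$ has excess flow at most $x_{gh}-M<0$. The path from $z_i$ ending with this edge has excess flow $x_{gh}-\alpha_{i-1}$, for $1\le i\le k+1$. This is positive exactly when $i\le r+1$. Since $t_h$ is a sink, the second claim follows.
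\end{proof}

\subsection{Comparisons}

In the \emph{comparison model}, flows are real numbers that can only be added, subtracted and compared. The algorithm of~\cite{KT} works in this model.

\begin{theorem}\label{thm:comp}
\begin{enumerate}[(a)]
\item For all $k\ge 1$ and $k\le q\le k^2$, there is a DAG with $n=\Theta(k)$ and $m=\Theta(q)$ on which every deterministic algorithm in the comparison model needs $\Omega(m\log n)$ comparisons to find the maximal safe paths. This holds even for polynomially bounded integer flows with $out_O\le m$.
\item For every DAG there is a decision tree in this model that finds the maximal safe paths of any flow on it with $O(m\log n+out_O)$ comparisons.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $A=\{2,4,\dots,2k\}$ and let $X$ range over $\{1,3,\dots,2k+1\}^q$. The graph underlying $H(A,X)$ does not depend on $X$. By Lemma~\ref{lem:gadget}, the $(k+1)^q$ inputs have pairwise different sets of maximal safe paths. The set reported depends only on the outcomes of the comparisons, so the decision tree has depth $\Omega(q\log (k+1))$.

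(b) We use the counting method of Fredman~\cite{Fredman}. The preferred edges and the paths inside chains are found with $O(m)$ comparisons. The tasks of Section~\ref{sec:approach} then need $O(out_O)$ evaluations of $\lambda_e$ and $\rho_e$.

With the preferred edges fixed, the feasibility of $(i,j)$ for $e$ is decided by the sign of a linear form in the $m$ flow values, which takes one comparison. There are at most $mn^2$ such forms, so they have $(mn^2)^{O(m)}=2^{O(m\log n)}$ sign patterns on $\mathbb R^m$. Let $\Gamma$ be the set of patterns that arise from flows with these preferred edges and agree with the tests made so far. Each pattern determines all values of $\lambda_e$ and $\rho_e$.

To evaluate $\lambda_e(j)$, let $\mu$ be its median value over $\Gamma$. Testing $(\mu,j)$ and $(\mu+1,j)$ for feasibility tells us whether $\lambda_e(j)$ is smaller than, equal to, or larger than $\mu$. (For $\mu=-1$ only the second test is needed.) If it is equal, the evaluation ends. Otherwise $\Gamma$ shrinks by at least half, and we repeat. We evaluate $\rho_e(i)$ in the same way. The true pattern always remains in $\Gamma$, so there are $O(m\log n)$ halvings over all evaluations together.
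\end{proof}

Part (b) counts only operations on flow values. It gives no efficient way of choosing the medians.

\subsection{Integer sorting}

\begin{theorem}\label{thm:sort}
For Las Vegas algorithms on the word RAM that work for every word size, the following are equivalent.
\begin{enumerate}[(i)]
\item Any $N$ word-size integers can be sorted in expected time $O(N)$.
\item The optimal representation of the maximal safe paths of a DAG with word-size flows can be computed in expected time $O(m+out_O)$.
\item For some constant $c\ge0$, it can be computed in expected time $O(m+out_O+n\log^cn)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(c) shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $X$ be a list of $N$ integers, where $w\ge\log N$. By appending indices we make them distinct and positive. Draw $k=\lceil N/\log^{c+1}N\rceil$ entries independently and uniformly. Merge sort gives the set $A$ of sampled values in $O(N)$ time.

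The graph $H(A,X)$ has $m=O(N)$ edges and $n=O(k+\sqrt N)$ vertices, and its flows have $O(w)$ bits. It also has $out_O\le m$, so its maximal safe paths are found in expected time $O(N)$. The first vertex and the last edge of each path can be read from its representation in $O(1)$ time. By Lemma~\ref{lem:gadget} we thus learn the rank in $A$ of every entry of $X$. Distribute the entries into buckets by this rank, and sort each bucket using Theorem~\ref{thm:fusion}.

A bucket consists of consecutive entries of the sorted order, of which only the last can have been sampled. Let $D=\lceil4\log^{c+2}N\rceil$. A bucket with more than $D$ entries requires $D$ consecutive unsampled entries, which happens with probability at most $Ne^{-Dk/N}\le N^{-3}$. If there is no such bucket, all buckets have size $w^{O(1)}$ and are sorted in $O(N)$ total time. Otherwise they are sorted in $O(N\log N)$ time. Hence the expected time is $O(N)$.
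\end{proof}

\section{Safe walks in graphs with cycles}\label{sec:cyc}

Now let $G$ be any directed flow graph with integer flows. A \emph{decomposition} is a finite set of positively weighted source-to-sink walks and closed walks. Their weights add up to $f(e)$ on each edge $e$, counting every traversal. A walk is \emph{safe} if, in every decomposition, it occurs in a source-to-sink walk or in the periodic repetition of a closed walk. We assume that $G$ is not a single cycle, since in that case every walk is safe and none is maximal.

The excess flow of a walk is defined as before, with one term for each visit to an internal vertex. For a simple cycle $C$, let $\Lambda_C$ be the total flow on the edges outside $C$ whose tail is on $C$. By conservation, this is also the total flow on the edges outside $C$ whose head is on $C$. Our assumption gives $\Lambda_C>0$.

\begin{lemma}\label{lem:wind}
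Let $p$ be a walk with $f_p>0$.
\begin{enumerate}[(a)]
\item If a simple cycle $C$ is a subwalk of $p$, then all edges of $p$ belong to $C$.
\item No irregular edge occurs twice in $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
All subwalks of $p$ have positive excess flow. For (a), let $e$ be the edge of $p$ just before $C$, if there is one. The walk $eC$ has excess flow $f(e)-\Lambda_C$, which is not positive if $e\notin C$. So $e\in C$, and a rotation of $C$ occurs one step earlier in $p$. Repeat this up to the start of $p$, and argue symmetrically towards its end.

For (b), let $q$ be a subwalk from one occurrence of $e=(u,v)$ to the next. If $e$ is not in-preferred, the converging criterion gives $f_q\le f(e)-f(e_{max}(\cdot,v))\le0$. If $e$ is not out-preferred, the diverging criterion gives $f_q\le f(e)-f(e_{max}(u,\cdot))\le0$. Both are impossible.
\end{proof}

The characterization of safety by excess flow was extended to graphs with cycles by Sena et al.~\cite{Flowtigs}. We prove it under our conventions for completeness.

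\begin{lemma}\label{lem:walk}
A walk $p$ is safe if and only if $f_p>0$.
\end{lemma}

\begin{proof}
Let $p=e_1\cdots e_k$, and let $v_i$ be the head of $e_i$. Fix a decomposition, and let $N_i$ be the total weight of the occurrences of $e_1\cdots e_i$ in it. In a closed walk we count one occurrence per starting position in a period. Then $N_1=f(e_1)$. Occurrences that do not continue with $e_{i+1}$ continue with distinct traversals of other edges leaving $v_i$. So $N_{i+1}\ge N_i-(f_{out}(v_i)-f(e_{i+1}))$, and therefore $N_k\ge f_p$. Thus $f_p>0$ implies safety.

Now let $f_p\le0$, and let $q$ be a shortest subwalk of $p$ with $f_q\le0$. Removing the first or the last edge of $q$ leaves positive excess flow. If an internal vertex of $q$ repeats, both shortened walks contain a common simple cycle as a subwalk, and $q$ runs along that cycle by Lemma~\ref{lem:wind}(a). In either case, at each internal vertex $x$ the walk $q$ uses only one pair of an incoming edge $e$ and an outgoing edge $e'$.

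Replace every edge by as many numbered unit edges as its flow. At such a vertex $x$, list the incoming units with those of $e$ first, and the outgoing units with those of $e'$ last, both in numerical order. Match the two lists by position. At all other vertices that are not sources or sinks, match the incoming and outgoing units arbitrarily. Following the matchings gives a decomposition.

Put $\delta=f_{out}(x)-f(e')$. Unit number $a$ of $e$ continues along $e'$ only if $a>\delta$, and it then becomes unit number $a-\delta$. So a unit of the first edge of $q$ can follow all of $q$ only if its number exceeds the sum of the values $\delta$ along $q$. Since $f_q\le0$, no unit does. Hence neither $q$ nor $p$ occurs in this decomposition.
\end{proof}

By Lemma~\ref{lem:walk}, the arguments of Section~\ref{sec:stair} apply to walks. Two changes to the algorithm are needed.

\emph{The forests.} The parent pointers of $\mathcal F_L$ may now form cycles. Let $x_0,\dots,x_{r-1}$ be such a cycle, where each node has the next one as its parent. Add copies $x'_0,\dots,x'_{r-1}$, linked in the same way but with $x'_{r-1}$ as a root, and make $x'_0$ the parent of $x_{r-1}$. Compute $c_L$ from the roots as before, treating each copy as its original. The resulting forest has at most $2n$ nodes. The ancestors of each vertex follow its preferred incoming edges at least up to and including the first repeated vertex. We treat $\mathcal F_R$ in the same way.

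Let $e$ be irregular and let $p_e(i,j)$ be safe. If $u_i,\dots,u_0$ repeated a vertex, this part of the walk would contain a simple cycle. By Lemma~\ref{lem:wind}(a) that cycle would contain $e$. Then $e$ would occur twice, contradicting Lemma~\ref{lem:wind}(b). The same holds for $v_0,\dots,v_j$. So the staircase of $e$ is finite, has at most $n$ rows, and is described exactly by the two forests. Lemmas~\ref{lem:rep} and~\ref{lem:count} and the processing of tasks are unchanged.

\emph{The chains.} A chain may now be a cycle $C$ with $r$ edges. Index its edges periodically as $g_t$, $t\in\mathbb Z$, and define $s(t)$ as in Lemma~\ref{lem:chain}. Extending a walk along $C$ to the left by one full turn lowers its excess flow by exactly $\Lambda_C$. So we find $s(1)$ by skipping $\lceil f(g_1)/\Lambda_C\rceil-1$ full turns and then taking fewer than $r$ single steps. Since $s$ is non-decreasing and $s(t+r)=s(t)+r$, the scan for $t=1,\dots,r$ takes $O(r)$ time. Each maximal walk found is stored by its last edge and its length, in $O(1)$ words.

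Both changes cost $O(n)$ time and space, which gives the following.

\begin{theorem}\label{thm:cyc}
Theorem~\ref{thm:main} holds for arbitrary directed flow graphs, with $out_O$ denoting the number of maximal safe walks.
\end{theorem}

\section{Conclusion}

The maximal safe paths of a flow can be reported in optimal $O(m+out_O)$ time, with or without cycles, when the flows are polynomially bounded integers. The same bound holds for all word-size flows once $m+out_O\ge n^{1+\varepsilon}$. For real flows in the comparison model the bound is false. For word-size flows in general we have not proved it, but we have shown that, in expectation, it is equivalent to linear-time integer sorting.

A remaining question is whether the cost of searching can be charged to the edges alone by an efficient algorithm. For real flows this asks for running time $O(m\log n+out_O)$, which Theorem~\ref{thm:comp} achieves only for the number of comparisons. For word-size flows it asks for $O(m\,\sigma(n)+out_O)$.

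\end{document}
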